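\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KL}{\phi_{KL}}
\newcommand{\DK}{D_{\mathrm K}}
\newcommand{\DW}{D_{\mathrm W}}
\newcommand{\lK}{\underline{D}_{\mathrm K}}
\newcommand{\uK}{\overline{D}_{\mathrm K}}
\newcommand{\lW}{\underline{D}_{\mathrm W}}
\newcommand{\uW}{\overline{D}_{\mathrm W}}

\begin{document}
\title{When Is Gaussian Reconstruction Optimal in Rate-Distortion-Perception Coding With Limited Common Randomness?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when a Gaussian reconstruction is optimal in quadratic Gaussian rate-distortion-perception coding with i.i.d.\ output, common randomness rate $R_c$, and perception level $P$. Under Kullback-Leibler divergence, it is optimal if and only if $P$ does not exceed an explicit threshold. For all parameters, the minimum distortion is identified up to an error of order $\exp(-\frac{2\pi}{e}e^{2R_c})$, where $2\pi/e$ is best possible, and it is identified exactly when the output need not be i.i.d. Under squared quadratic Wasserstein distance, a Gaussian reconstruction is suboptimal for every $P>0$, but its excess distortion is only $\exp(-\Theta(1/\sqrt P))$ as $P\to0$.
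\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{lossy} code with small distortion can still produce outputs whose statistics differ markedly from those of the source. Blau and Michaeli \cite{BM18,BM19} measured this defect by a divergence between the two distributions and studied its tradeoff with rate and distortion. Coding theorems followed in \cite{TW21,CYWSGT22}. When the distribution of the whole output sequence is constrained, the tradeoff depends on how much randomness the encoder and decoder share \cite{SLY15,Wagner22}.

Xie, Li, Chen, and Zhang \cite{XLCZ} investigated this dependence for a Gaussian source with i.i.d.\ reconstruction. For Kullback-Leibler divergence and for squared quadratic Wasserstein distance, they found the least distortion attainable with a Gaussian reconstruction and complemented it with a lower bound. At finite positive rates, their bounds were shown to meet only under a sufficiently stringent Kullback-Leibler constraint or at perfect perception. Xie, Li, Chen, Yu, and Zhang \cite{XLCYZ} improved the Wasserstein lower bound. They also proved that, under a sufficiently weak perception constraint, the lower bounds are loose and Gaussian reconstruction is suboptimal at low rates. Qu, Chen, Yu, and Xu \cite{QCYX} solved the Wasserstein problem with the i.i.d.\ requirement removed. To our knowledge, these remain the strongest results on the problem; see the survey \cite{CK26}.

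The present paper settles the tightness of these bounds for every choice of parameters. It also shows that the two perception measures behave in opposite ways. For Kullback-Leibler divergence, the lower bound of \cite{XLCZ} is accurate up to a term that is doubly exponentially small in the common randomness rate. It becomes exact once the i.i.d.\ requirement is removed, which answers, for this divergence, the question that closes \cite{XLCZ}. For Wasserstein distance, the upper bound is accurate to all orders as the perception level tends to zero, although it is never exact at a positive level.

Section \ref{sec:def} sets up the problem and recalls the known bounds. Sections \ref{sec:KL} and \ref{sec:W} treat the two perception measures, and Section \ref{sec:con} lists what remains open. Proofs are in the appendices.

Entropy, differential entropy, and mutual information are written $H$, $h$, and $I$, and logarithms are natural. We write $p_T$ for the law of $T$, $\varphi_\tau$ for the density of $\N(0,\tau)$, and $\gamma$ for both $\N(0,1)$ and its density. For random vectors in $\mathbb R^\ell$, let $\langle T,T'\rangle:=\frac1\ell\E[T\cdot T']$ and $\|T\|^2:=\langle T,T\rangle$. For functions on $\mathbb R$, the same symbols refer to $L^2(\gamma)$. Finally, $a\vee b:=\max\{a,b\}$ and $(a)_+:=a\vee0$.

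\section{Problem Definition}\label{sec:def}

The source $X^n$ is i.i.d.\ with law $\gamma$. Results for $\N(\mu_X,\sigma_X^2)$ follow on multiplying distortions by $\sigma_X^2$ and, in the Wasserstein case, replacing $P$ by $P/\sigma_X^2$. A length-$n$ system with rates $(R,R_c)$ has a seed $K$, independent of $X^n$ and uniform on at most $e^{nR_c}$ values. A stochastic encoder maps $(X^n,K)$ to a message $J$ with at most $e^{nR}$ values, and a stochastic decoder maps $(J,K)$ to $\hat X^n$. The distortion is $\|X^n-\hat X^n\|^2$. Let $\KL$ denote Kullback-Leibler divergence and $W_2$ the quadratic Wasserstein distance.

\begin{definition}
$\DK(R,R_c,P)$ is the infimum of the distortion over systems with rates $(R,R_c)$ whose output is i.i.d.\ with $\KL(p_{\hat X}\|\gamma)\le P$. The infimum over systems with rates $(R,R_c)$ that only satisfy $\frac1n\KL(p_{\hat X^n}\|\gamma^{\otimes n})\le P$ is $\DK^{\mathrm J}(R,R_c,P)$. Using $W_2^2$ in place of $\KL$ defines $\DW$ and $\DW^{\mathrm J}$.
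\end{definition}

The bounds of \cite{XLCZ} coincide if $R\in\{0,\infty\}$ or $R_c=\infty$. We therefore assume throughout that $0<R<\infty$ and $0\le R_c<\infty$, allow $P\in[0,\infty]$, and usually omit the arguments. Put
\begin{align*}
S:=R+R_c,\quad s_1:=e^{-2R},\quad s_2:=e^{-2S},\quad \rho_i:=\sqrt{1-s_i},\quad \xi:=\rho_1\rho_2 .
\end{align*}

\begin{definition}
A Markov chain $X\leftrightarrow U\leftrightarrow\hat X$ is an \emph{$\ell$-admissible triple} if $X\sim\gamma^{\otimes\ell}$, $\hat X$ is square integrable in $\mathbb R^\ell$, $I(X;U)\le\ell R$, and $I(\hat X;U)\le\ell S$. For $\ell=1$ we simply call it admissible.
\end{definition}

The coding theorem \cite[Theorem 1]{XLCZ}, which rests on \cite{SLY15,Wagner22}, gives the following when applied to the alphabet $\mathbb R^\ell$.

\begin{proposition}\label{prop:coding}
$\DK$ and $\DW$ are the infima of $\|X-\hat X\|^2$ over admissible triples with $\KL(p_{\hat X}\|\gamma)\le P$ and $W_2^2(\gamma,p_{\hat X})\le P$, respectively. Moreover, given an $\ell$-admissible triple and $\epsilon>0$, there is a system with rates $(R,R_c)$ and distortion at most $\|X-\hat X\|^2+\epsilon$ whose output consists of i.i.d.\ length-$\ell$ blocks with law $p_{\hat X}$.
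\end{proposition}

Let $\psi(\sigma):=\frac{\sigma^2-1}{2}-\log\sigma$, and let $\sigma(P)\in[0,1]$ solve $\psi(\sigma)=P$. Define
\begin{align*}
\Gamma(\sigma):=1+\sigma^2-2\xi\sigma,\qquad d(v):=e^{v-1-2(S+P)},\qquad \zeta(v):=1+v-2\rho_1\sqrt{v-d(v)} .
\end{align*}
For $v>0$ we have
\begin{align}
d(v)=s_2v\,e^{-2(P-\psi(\sqrt v))},\label{eq:d}
\end{align}
so the known bounds \cite[Theorems 3 and 4]{XLCZ}, \cite[Theorem 2]{QCYX} take the following form.

\begin{proposition}\label{prop:known}
We have $\lK\le\DK\le\uK$ and $\DW^{\mathrm J}=\lW\le\DW\le\uW$, where
\begin{align*}
\lK&:=\min_{v\in[\sigma^2(P),1]}\zeta(v),&\uK&:=\Gamma(\sigma(P)\vee\xi),\\
\lW&:=s_1+(w_0-\sqrt P)_+^2,&\uW&:=\Gamma((1-\sqrt P)\vee\xi),
\end{align*}
and $w_0:=\sqrt{1+\rho_1^2-2\xi}$. Each upper bound is the least distortion attainable with a Gaussian $p_{\hat X}$.
\end{proposition}

The Wasserstein lower bounds of \cite{XLCZ,XLCYZ} follow from the triangle inequality and Shannon's converse. These apply to non-i.i.d.\ outputs as well, so neither bound exceeds $\lW$.

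\section{Kullback-Leibler Case}\label{sec:KL}

The polynomial $Q(\sigma):=\rho_1s_2\sigma^2+\rho_2\sigma-\rho_1$ satisfies $Q(\xi)=\rho_1s_2(\xi^2-1)<0$ and $Q(1)=\rho_2(1-\xi)>0$. Its positive root $\varsigma$ thus lies in $(\xi,1)$. Set
\begin{align*}
P^*:=\psi(\varsigma),\qquad\text{where}\quad\varsigma=\frac{\sqrt{\rho_2^2+4\rho_1^2s_2}-\rho_2}{2\rho_1s_2}.
\end{align*}

\begin{theorem}\label{thm:threshold}
If $P\le P^*$, then
\begin{align*}
\lK=\DK=\uK=1+\sigma^2(P)-2\xi\sigma(P).
\end{align*}
If $P>P^*$, then $\lK<\DK<\uK$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:threshold}.
\end{IEEEproof}
\begin{remark}
The number $\varsigma$ appears in \cite{XLCZ}, where $P\le P^*$ is shown to be necessary for the two bounds to meet and a strictly stronger condition is shown to be sufficient. Closing that gap needs only the convexity of $\zeta$. The main content of Theorem \ref{thm:threshold} is that neither bound is exact anywhere beyond $P^*$. In \cite{XLCYZ}, this was proved for sufficiently large $P$, with $R$ also sufficiently small in the case of $\uK$. That paper exhibits a binary quantizer with a remote threshold as a good low-rate scheme. We attach such a threshold to the optimal Gaussian scheme as a perturbation, which works at every rate.
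\end{remark}

Beyond the threshold, $\DK$ stays very close to the lower bound. Let $\mathcal G(R,R_c):=\sup_{P\in[0,\infty]}(\DK-\lK)$.

\begin{theorem}\label{thm:gap}
For all $R$ and $R_c$,
\begin{align}
\mathcal G(R,R_c)\le160\,e^{-2R}\exp\Big(-\frac{2\pi}{e}e^{2R_c}\Big),\label{eq:gap}
\end{align}
and $160$ can be replaced by $10$ if $R_c\ge\log2$. Conversely, for each $R$, as $R_c\to\infty$,
\begin{align}
\mathcal G(R,R_c)\ge\DK(R,R_c,\infty)-e^{-2R}\ge\exp\Big(-\frac{1+o(1)}{1-e^{-2R}}\cdot\frac{2\pi}{e}e^{2R_c}\Big).\label{eq:gapconv}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:gap}.
\end{IEEEproof}
\begin{remark}
Taking $R$ large in (\ref{eq:gapconv}) shows that $2\pi/e$ in (\ref{eq:gap}) cannot be replaced by a larger constant, whatever the prefactor. For $R=R_c=1$, a case plotted in \cite{XLCZ}, we have $P^*\approx0.006$, and $\uK-\lK$ is about $1.6\times10^{-2}$ for large $P$. Theorem \ref{thm:gap} determines $\DK(1,1,P)$ to within $6\times10^{-8}$ for every $P$.
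\end{remark}

The remaining gap is caused entirely by the i.i.d.\ requirement.

\begin{theorem}\label{thm:joint}
For all $R$, $R_c$, and $P$, we have $\DK^{\mathrm J}=\lK$. Hence $\DK=\DK^{\mathrm J}$ if and only if $P\le P^*$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:joint}.
\end{IEEEproof}
\begin{remark}
For $P>P^*$, the minimum defining $\lK$ is attained at the stationary point of $\zeta$. In this region $\DK^{\mathrm J}$ depends on $(R_c,P)$ only through $R_c+P$, so a nat of common randomness is worth exactly a nat of divergence.
\end{remark}

\section{Wasserstein Case}\label{sec:W}

\begin{theorem}\label{thm:W}
For every $P>0$,
\begin{align}
\lW<\DW<\uW.\label{eq:Wstrict}
\end{align}
Moreover, there are positive constants $c_1,c_2,P_0$, depending only on $(R,R_c)$, such that
\begin{align}
e^{-c_1/\sqrt P}\le\uW-\DW\le e^{-c_2/\sqrt P}\qquad\text{for }0<P\le P_0.\label{eq:Wgap}
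\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:W}.
\end{IEEEproof}
\begin{remark}
The Wasserstein counterpart of $P^*$ is therefore zero. As $P\to0$,
\begin{align*}
\DW=2(1-\xi)(1-\sqrt P)+P-e^{-\Theta(1/\sqrt P)}.
\end{align*}
The earlier bounds did not determine even the coefficient of $\sqrt P$. Indeed, $\uW-\lW=2(w_0-1+\xi)\sqrt P$ for small $P$, and $w_0^2-(1-\xi)^2=\rho_1^2s_2>0$. By (\ref{eq:Wgap}), essentially all of this difference is the cost of the i.i.d.\ requirement.
\end{remark}

\section{Conclusion}\label{sec:con}

With finite common randomness, a Gaussian reconstruction is optimal precisely when the i.i.d.\ requirement costs nothing. This happens for $P\le P^*$ under Kullback-Leibler divergence, and only for $P=0$ under squared quadratic Wasserstein distance.

We have not found a closed form for $\DK$ or $\DW$ outside these ranges, where Theorems \ref{thm:threshold} and \ref{thm:W} rule out the existing candidates. Also open are the exact exponent in Theorem \ref{thm:gap} for fixed $R$, the best constants in (\ref{eq:Wgap}), and a comparably accurate approximation of $\DW$ at intermediate $P$.

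\appendices
\section{Auxiliary Facts}\label{app:aux}

For an $\ell$-admissible triple, write $Y:=\E[X|U]$ and $\hat Y:=\E[\hat X|U]$. Shannon's converse for the Gaussian source gives $\|Y\|\le\rho_1$. The Markov property gives
\begin{align}
\|X-\hat X\|^2=1-\|Y\|^2+\|Y-\hat X\|^2=1+\|\hat X\|^2-2\langle Y,\hat Y\rangle.\label{eq:decomp}
\end{align}

Call an admissible triple $(X,U,Z)$ \emph{normalized} if $\|Z\|=1$, and define its \emph{gain} as $g:=\E[XZ]-\xi$. For $\sigma>0$, the triple $(X,U,\sigma Z)$ is then admissible, and
\begin{align}
\|X-\sigma Z\|^2&=\Gamma(\sigma)-2\sigma g,\label{eq:scaleD}\\
\KL(p_{\sigma Z}\|\gamma)&=\psi(\sigma)+\KL(p_Z\|\gamma),\label{eq:scaleK}\\
W_2^2(\gamma,p_{\sigma Z})&=(1-\sigma)^2+\sigma W_2^2(\gamma,p_Z).\label{eq:scaleW}
\end{align}
Let $\iota(a):=-\frac12\log(1-a^2)$, so that $\iota(\rho_1)=R$, $\iota(\rho_2)=S$, and $\iota'(\rho_i)=\rho_i/s_i$. The letter $N$ denotes standard Gaussian noise independent of the variables already introduced.

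We use two standard facts \cite[Chapter 4]{PW}. First, divergence and mutual information are lower semicontinuous under weak convergence. Second, for a positive kernel $\Lambda$, the Donsker-Varadhan inequality gives
\begin{align}
I(T;T')\ge\E\left[\log\frac{\Lambda(T,T')}{\int\Lambda(t,T')\,p_T(\mathrm dt)}\right].\label{eq:DV}
\end{align}

\begin{lemma}\label{lem:pinsker}
Let $T$ be real and square integrable, and suppose $h(T|U)\ge\frac12\log(2\pi e\tau)$ with $\tau>0$. Write $\|T-\E[T|U]\|^2=\tau(1+\epsilon)$. Then the law of $(U,T-\E[T|U])$ is within $L^1$ distance $\sqrt\epsilon$ of $p_U\otimes\N(0,\tau)$.
\end{lemma}
\begin{IEEEproof}
The divergence of the first law from the second is $\frac12\log(2\pi e\tau)-h(T|U)+\frac\epsilon2\le\frac\epsilon2$. Apply Pinsker's inequality.
\end{IEEEproof}

Take $T=X$ and $\tau=s_1$, and compare the characteristic functions of $X$ and $Y+\sqrt{s_1}N$. For every admissible triple and every real $\omega$, this gives
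\begin{align}
\big|\E[e^{i\omega Y}]-e^{-\rho_1^2\omega^2/2}\big|\le e^{s_1\omega^2/2}\sqrt{(\rho_1^2-\|Y\|^2)/s_1}.\label{eq:cf}
\end{align}
In particular, $Y$ converges in law to $\N(0,\rho_1^2)$ whenever $\|Y\|\to\rho_1$.

\section{Proof of Theorem \ref{thm:threshold}}\label{app:threshold}

\subsection{The minimizer of $\zeta$}

Let $P<\infty$ and $\mathcal V:=\{v>0:\psi(\sqrt v)\le P\}$. This is a compact interval that contains $1$ and has left endpoint $v_0:=\sigma^2(P)$. On $\mathcal V$, the function $v-d(v)$ is strictly concave, and it is positive by (\ref{eq:d}). So $\zeta$ is strictly convex there, with
\begin{align*}
\zeta'(v)=1-\frac{\rho_1(1-d(v))}{\sqrt{v-d(v)}}.
\end{align*}
Since $\zeta'(1)>0$, the unique minimizer $v^*$ of $\zeta$ on $\mathcal V$ satisfies $\zeta(v^*)=\lK$. Since $d(v_0)=s_2v_0$, we have $\zeta'(v_0)=Q(\sigma(P))/(\rho_2\sigma(P))$.

If $P\le P^*$, then $\sigma(P)\ge\varsigma>\xi$ and $\zeta'(v_0)\ge0$. Hence $\lK=\zeta(v_0)=\Gamma(\sigma(P))=\uK$, which proves the first assertion.

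If $P>P^*$, then $v^*\in(v_0,1)$. With $d^*:=d(v^*)$, equation (\ref{eq:d}) and $\zeta'(v^*)=0$ give
\begin{align}
d^*<s_2v^*,\qquad\sqrt{v^*-d^*}=\rho_1(1-d^*)\le\rho_1.\label{eq:star}
\end{align}
For $P=\infty$ these relations hold with $v^*=\rho_1^2$, $d^*=0$, and $\lK=s_1$.

\subsection{Looseness of the lower bound}

We first retrace the converse of \cite{XLCZ} in any dimension. Let $P<\infty$, take an $\ell$-admissible triple with $\KL(p_{\hat X}\|\gamma^{\otimes\ell})\le\ell P$, and put $v:=\|\hat X\|^2$. Then
\begin{align*}
\tfrac12\log(2\pi ev)\ge\tfrac1\ell h(\hat X)\ge\tfrac12\log(2\pi)+\tfrac v2-P.
\end{align*}
Thus $v\in\mathcal V$ and $\frac1\ell h(\hat X|U)\ge\frac12\log(2\pi e\,d(v))$. The latter implies $\|\hat Y\|^2\le v-d(v)$. By (\ref{eq:decomp}),
\begin{align}
\|X-\hat X\|^2\ge1+v-2\|Y\|\|\hat Y\|\ge\zeta(v)\ge\lK.\label{eq:chain}
\end{align}

Now let $P^*<P<\infty$ and $\ell=1$. Suppose the distortion tends to $\lK$ along a sequence of such triples. All inequalities in (\ref{eq:chain}) are then asymptotically tight, so
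\begin{align*}
v\to v^*,\qquad\|Y\|\to\rho_1,\qquad\|\hat X-\hat Y\|^2\to d^*,\qquad\big\|\hat Y-\rho_1^{-1}\sqrt{v^*-d^*}\,Y\big\|\to0.
\end{align*}
Apply (\ref{eq:cf}), and Lemma \ref{lem:pinsker} with $T=\hat X$ and $\tau=d(v)$. They show that $(\hat Y,\hat X-\hat Y)$ converges in law to $\N(0,v^*-d^*)\otimes\N(0,d^*)$. As $I(\hat X;\hat Y)\le S$, lower semicontinuity gives $\frac12\log(v^*/d^*)\le S$. This contradicts (\ref{eq:star}).

If $P=\infty$ and the distortion tends to $s_1$, then (\ref{eq:decomp}) forces $\|Y\|\to\rho_1$ and $\|\hat X-Y\|\to0$. The limit in law of $(Y,\hat X)$ consists of two identical nondegenerate Gaussian variables. Their mutual information is infinite, again a contradiction. Hence $\DK>\lK$ for all $P>P^*$.

\subsection{Looseness of the upper bound}

\begin{lemma}\label{lem:tail}
Let $0<\beta<\rho_1s_2/\rho_2$. There are normalized triples with arbitrarily small gain $g>0$ and $\KL(p_Z\|\gamma)\le g/\beta$.
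\end{lemma}
\begin{IEEEproof}
Put $k:=\rho_2/\rho_1\ge1$ and fix $\kappa>k$. Let $(X,V)$ be a standard Gaussian pair with correlation $a$, and let $A:=\{X>t\}$. With $*$ an extra symbol, define
\begin{align*}
(U,Z_1):=\begin{cases}(V,\ bV+\sqrt{1-b^2}\,N)&\text{on }A^c,\\ (*,\ \kappa t+N)&\text{on }A.\end{cases}
\end{align*}
Then $X\leftrightarrow U\leftrightarrow Z_1$ is a Markov chain. Let $\epsilon:=\mathbb P(A)\le e^{-t^2/2}$ and $\eta:=\epsilon t^2$. As $t\to\infty$,
\begin{align*}
t\,\E[X1_A]\sim\eta,\qquad\E[X^21_A]\sim\eta,\qquad H(1_A)\sim\eta/2.
\end{align*}
All error terms below are uniform for $(a,b)$ near $(\rho_1,\rho_2)$.

Mutual information is at most the average divergence of the conditional law from any fixed reference law. With the references $(1-\epsilon)\gamma+\epsilon\delta_*$ for $U$ and $(1-\epsilon)\gamma+\epsilon\N(\kappa t,1)$ for $Z_1$, we get
\begin{align*}
I(X;U)&\le H(1_A)+\E\big[1_{A^c}\big(\iota(a)+\tfrac{a^2}2(X^2-1)\big)\big]=\iota(a)+\tfrac{1-a^2}2\eta+o(\eta),\\
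I(Z_1;U)&\le H(1_A)+\E\big[1_{A^c}\big(\iota(b)+\tfrac{b^2}2(V^2-1)\big)\big]=\iota(b)+\tfrac{1-a^2b^2}2\eta+o(\eta).
\end{align*}
The triple is therefore admissible for a suitable choice
\begin{align*}
a=\rho_1-\frac{s_1^2}{2\rho_1}\eta+o(\eta),\qquad b=\rho_2-\frac{s_2(1-\xi^2)}{2\rho_2}\eta+o(\eta).
\end{align*}
Moreover, $\E[XZ_1]=ab+(\kappa-\xi)\eta+o(\eta)$ and $\|Z_1\|^2=1+(\kappa^2-\xi^2)\eta+o(\eta)$. So $Z:=Z_1/\|Z_1\|$ has gain $g=\alpha\eta+o(\eta)$, where
\begin{align*}
\alpha=\kappa-\xi-\frac\xi2(\kappa^2-\xi^2)-\frac{ks_1^2}2-\frac{s_2(1-\xi^2)}{2k}=\frac{s_2(\kappa^2-1)-(\kappa-k)^2}{2k}.
\end{align*}
The last equality follows by substituting $s_1=1-\xi/k$ and $s_2=1-\xi k$.

The density of $Z_1$ is at most $(1+f)\gamma$, where $f(z):=\epsilon\gamma(z-\kappa t)/\gamma(z)$. Also $\log f(\kappa t+N)\le\frac{\kappa^2-1}2t^2+\kappa t|N|$. By (\ref{eq:scaleK}) and $\psi\ge0$,
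\begin{align*}
\KL(p_Z\|\gamma)\le\KL(p_{Z_1}\|\gamma)&\le\int(1+f)\log(1+f)\,\mathrm d\gamma\\
&\le\epsilon+\epsilon\,\E[\log(1+f(\kappa t+N))]\le\frac{\kappa^2-1}2\eta+o(\eta).
\end{align*}
Finally, as $\kappa\downarrow k$,
\begin{align*}
\frac{2\alpha}{\kappa^2-1}=\frac1k\Big(s_2-\frac{(\kappa-k)^2}{\kappa^2-1}\Big)\to\frac{s_2}k>\beta,
\end{align*}
and this limit is valid also when $k=1$. Choose $\kappa$ close to $k$ and then $t$ large.
\end{IEEEproof}

Let $P>P^*$ and $\sigma_0:=\sigma(P)\vee\xi<\varsigma$. The inequality $Q(\sigma_0)<0$ rearranges to
\begin{align*}
\frac{\sigma_0-\xi}{1-\sigma_0^2}<\frac{\rho_1s_2}{\rho_2}.
\end{align*}
Pick $\beta$ strictly between these two numbers, and take a triple from Lemma \ref{lem:tail}. Let $\sigma\in(\sigma_0,1)$ solve $\psi(\sigma)=\psi(\sigma_0)-g/\beta$, so that $\sigma=\sigma_0+\frac{\sigma_0g}{\beta(1-\sigma_0^2)}+O(g^2)$. By (\ref{eq:scaleK}), $\sigma Z$ meets the perception constraint. By (\ref{eq:scaleD}), its distortion is
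\begin{align*}
\uK-2\sigma_0g\Big(1-\frac{\sigma_0-\xi}{\beta(1-\sigma_0^2)}\Big)+O(g^2),
\end{align*}
which is below $\uK$ for small $g$. Theorem \ref{thm:threshold} follows.

\section{Proof of Theorem \ref{thm:gap}}\label{app:gap}

\subsection{Achievability}

The first lemma reduces the problem to entropy-constrained quantization. For $P=\infty$ this connection is due to \cite{XLCYZ}.

\begin{lemma}\label{lem:reduce}
Let $P>P^*$ and $X\sim\gamma^{\otimes\ell}$. Suppose $W$ is discrete, $I(X;W)\le\ell R$, $H(W)\le\ell S$, and $\|X-\E[X|W]\|^2=s_1+\epsilon$. Then some $\ell$-admissible triple has $\KL(p_{\hat X}\|\gamma^{\otimes\ell})\le\ell P$ and $\|X-\hat X\|^2\le\lK+2\epsilon$.
\end{lemma}
\begin{IEEEproof}
If $P=\infty$, take $U=W$ and $\hat X=\E[X|W]$. Let $P<\infty$, and note that $0\le\epsilon\le\rho_1^2$. If $\epsilon=\rho_1^2$, a constant $U$ and $\hat X=\sqrt{v^*}N$ suffice by (\ref{eq:star}). So assume $\epsilon<\rho_1^2$.

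Let $V$ be $\rho_1X$ plus independent white Gaussian noise of variance $s_1$. Using an independent coin, let $U_p$ equal $(1,W)$ with probability $p$ and $(0,V)$ otherwise. Then $I(X;U_p)\le\ell R$, and $Y_p:=\E[X|U_p]$ has $\|Y_p\|^2=\rho_1^2-p\epsilon$. Define
\begin{align*}
\hat X_p:=\sqrt{v^*-d^*}\,\frac{Y_p}{\|Y_p\|}+\sqrt{d^*}\,N.
\end{align*}
We have $I(\hat X_p;U_p)=I(\hat X_p;Y_p)=h(\hat X_p)-\frac\ell2\log(2\pi ed^*)$ and $\|\hat X_p\|^2=v^*$. Hence
\begin{align}
I(\hat X_p;Y_p)+\KL(p_{\hat X_p}\|\gamma^{\otimes\ell})=\tfrac\ell2(v^*-1-\log d^*)=\ell(S+P).\label{eq:sum}
\end{align}
Both terms on the left are lower semicontinuous in $p$. Their sum is constant, so both are continuous. At $p=0$ the first term is $\frac\ell2\log(v^*/d^*)>\ell S$, and at $p=1$ it is at most $H(W)\le\ell S$. For some $p$ it equals $\ell S$, and then the divergence is $\ell P$ by (\ref{eq:sum}). By (\ref{eq:star}), the distortion is
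\begin{align*}
1+v^*-2\|Y_p\|\sqrt{v^*-d^*}\le\lK+2\rho_1(\rho_1-\|Y_p\|)\le\lK+2\epsilon.
\end{align*}
\end{IEEEproof}

We obtain $W$ by randomized Gaussian rounding to a lattice, a device from lattice cryptography \cite{Peikert}. The near-constancy of $\Theta$ below is the flatness property used in \cite{LLBS}. Let $L_0:=\frac\pi ee^{2R_c}$.

\begin{lemma}\label{lem:lattice}
Suppose $L_0=L+\delta$, where $L\ge2.5$, $\delta>0$, and $8.6L(L+\delta)e^{-2L}\le\delta$. For $X\sim\gamma$, there is an integer-valued $W$ with $I(X;W)=R$, $H(W)\le S$, and $\|X-\E[X|W]\|^2\le s_1(1+4.3e^{-2L})$.
\end{lemma}
\begin{IEEEproof}
Put $\beta:=L/(2\pi^2)$ and $q:=e^{-L}\le0.0821$. Poisson summation gives
\begin{align*}
\Theta(c):=\sum_{j\in\mathbb Z}\varphi_\beta(j-c)=1+2\sum_{n\ge1}q^{n^2}\cos(2\pi nc).
\end{align*}
With $y:=2q\cos(2\pi c)$, we thus have $\Theta=1+y+\epsilon_0$ and $\frac\beta2\Theta''=-L(y+\epsilon_1)$, where $|\epsilon_0|,|\epsilon_1|\le8.01q^4$. For $\lambda\ge0$, let
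\begin{align*}
\mathbb P(W=j|X=x):=\frac{\varphi_\beta(j-c)}{\Theta(c)},\qquad c=\lambda x+\tfrac14.
\end{align*}
Then $\E[(W-c)^2|X=x]=\beta+\beta^2\Theta''(c)/\Theta(c)$, which is bounded. It follows that $I(X;W)\to\infty$ as $\lambda\to\infty$. Also, $I(X;W)=H(W)-H(W|X)$ vanishes at $\lambda=0$. It is continuous in $\lambda$ by dominated convergence, since $\mathbb P(W=j)\le2\varphi_{\beta+\lambda^2}(j-\frac14)$. Fix $\lambda$ with $I(X;W)=R$.

Next,
\begin{align*}
H(W|X=x)=\frac12\log\frac{eL}\pi+\frac{\beta\Theta''(c)}{2\Theta(c)}+\log\Theta(c)\le\frac12\log\frac{eL}\pi-\frac{Ly}{1+y}+y+15Lq^4.
\end{align*}
The variable $y=-2q\sin(2\pi\lambda X)$ is symmetric, so $\E[y]=0$ and $\E[-y/(1+y)]=\E[y^2/(1-y^2)]$. Therefore
\begin{align*}
H(W|X)\le\frac12\log\frac{eL}\pi+4.3Lq^2\le\frac12\log\frac{eL}\pi+\frac{\delta}{2L_0}\le\frac12\log\frac{eL_0}\pi=R_c,
\end{align*}
and $H(W)\le S$.

It remains to bound $m:=\|X-\E[X|W]\|^2$. Let $p_j$ be the density of $X$ given $W=j$. By Bayes' rule, $p_j(x)\Theta(\lambda x+\frac14)$ is proportional to a Gaussian density $\tilde p_j(x)$ whose variance $\tau$ does not depend on $j$. Hoeffding's lemma states that $\log\E[e^T]-\E[T]\le a^2/8$ if $T$ takes values in an interval of length $a$. Since $|\Theta-1|\le\vartheta:=2.005q$,
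\begin{align*}
\KL(p_j\|\tilde p_j)=\log\E_{p_j}[\Theta]-\E_{p_j}[\log\Theta]\le\frac18\log^2\frac{1+\vartheta}{1-\vartheta}\le2.1q^2.
\end{align*}
Averaging over $j$ yields
\begin{align*}
2.1q^2\ge\frac12\log(2\pi\tau)+\frac m{2\tau}-h(X|W)\ge\frac12\log(2\pi em)-h(X|W)=\frac12\log\frac m{s_1}.
\end{align*}
Thus $m\le s_1e^{4.2q^2}\le s_1(1+4.3q^2)$.
\end{IEEEproof}

By Theorem \ref{thm:threshold}, only $P>P^*$ matters for (\ref{eq:gap}). Whenever Lemma \ref{lem:lattice} applies, Lemma \ref{lem:reduce} gives $\mathcal G\le8.6e^{2\delta}s_1e^{-2L_0}$. If $R_c\ge\log2$, then $L_0>4.6$ and we may take $\delta=0.05$, which gives a constant below $10$. If $L_0\ge3$, we may take $\delta=0.5$, which gives a constant below $24$. If $L_0<3$, we use instead
\begin{align*}
\uK-\lK\le\Gamma(\sqrt{v^*})-\zeta(v^*)\le2\rho_1(1-\rho_2)\le s_2=\frac{\pi s_1}{eL_0}\le160s_1e^{-2L_0}.
\end{align*}
The last step holds because $e^{2L_0}/L_0$ is increasing on $[\pi/e,3]$. This proves (\ref{eq:gap}).

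\subsection{Converse}

Suppose (\ref{eq:gapconv}) fails. Then there are $c'>c>2\pi/(e\rho_1^2)$ and, along a sequence $R_c\to\infty$, admissible triples with distortion at most $s_1+\epsilon$, where $\epsilon:=\exp(-c'e^{2R_c})$. By (\ref{eq:decomp}), $\rho_1^2-\|Y\|^2\le\epsilon$ and $\|Y-\hat X\|^2\le\epsilon$. In particular, $\hat X$ converges in law to $\N(0,\rho_1^2)$.

Let $\Omega:=\sqrt c\,e^S$, so that $s_1\Omega^2=ce^{2R_c}$. For large $R_c$, the right side of (\ref{eq:cf}) is at most $\Omega^{-2}$ on $[-\Omega,\Omega]$. Consider the Fej\'er kernel
\begin{align*}
\Phi(y):=\Big(\frac{\sin(\Omega y/2)}{\Omega y/2}\Big)^2=\frac1\Omega\int\Big(1-\frac{|\omega|}\Omega\Big)_+e^{i\omega y}\,\mathrm d\omega.
\end{align*}
The triangular factor differs from $1$ by at most $|\omega|/\Omega$. Fourier inversion therefore gives, uniformly in $z$,
\begin{align}
\E[\Phi(Y-z)]\le\frac{2\pi}\Omega\varphi_{\rho_1^2}(z)+O(\Omega^{-2}).\label{eq:fejer}
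\end{align}

Set $\Lambda(y,z):=\Phi(y-z)+\Omega^{-2}$. Since $\Phi(y)\ge1-\Omega^2y^2/12$, we have $\Lambda(Y,\hat X)\ge1$ unless $|Y-\hat X|>\Omega^{-2}$. That event has probability at most $\epsilon\Omega^4$, so $\E[\log\Lambda(Y,\hat X)]\ge-2\epsilon\Omega^4\log\Omega=-o(1)$. Now (\ref{eq:DV}) and (\ref{eq:fejer}) give
\begin{align*}
S\ge I(Y;\hat X)\ge\log\frac\Omega{2\pi}-\E\big[\log\big(\varphi_{\rho_1^2}(\hat X)+O(\Omega^{-1})\big)\big]-o(1).
\end{align*}
For each $\delta>0$, the function $\log(\varphi_{\rho_1^2}+\delta)$ is bounded and continuous. Letting $R_c\to\infty$ and then $\delta\downarrow0$ shows that the last expectation has limit superior at most $-\frac12\log(2\pi e\rho_1^2)$. We obtain $\log\frac{ce\rho_1^2}{2\pi}\le0$, contrary to the choice of $c$.

\section{Proof of Theorem \ref{thm:joint}}\label{app:joint}

For any system with rates $(R,R_c)$, we have $I(X^n;J,K)=I(X^n;J|K)\le nR$ and $I(\hat X^n;J,K)\le nS$. So $(X^n,(J,K),\hat X^n)$ is $n$-admissible. The inequality $\DK^{\mathrm J}\ge\lK$ follows from (\ref{eq:chain}) if $P<\infty$, and from (\ref{eq:decomp}) if $P=\infty$.

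If $P\le P^*$, then $\DK^{\mathrm J}\le\DK=\lK$. Let $P>P^*$ and $\epsilon>0$. By Shannon's rate-distortion theorem, for some $\ell$ there is a quantizer $W$ of $X^\ell$ with at most $e^{\ell R}$ values and distortion at most $s_1+\epsilon$. Apply Lemma \ref{lem:reduce} and then Proposition \ref{prop:coding}. The resulting system has distortion at most $\lK+3\epsilon$. Its output consists of i.i.d.\ blocks, each with divergence at most $\ell P$, so it meets the joint perception constraint. Hence $\DK^{\mathrm J}=\lK$. The last assertion now follows from Theorem \ref{thm:threshold}.

\section{Proof of Theorem \ref{thm:W}}\label{app:W}

In this appendix, $C$ denotes a constant that depends only on $(R,R_c)$ and may change between occurrences.

\subsection{Looseness of the lower bound}

If $\sqrt P\ge w_0$, then $\DW\ge\DK(R,R_c,\infty)>s_1=\lW$ by Theorem \ref{thm:threshold}. So let $\theta:=\sqrt P/w_0\in(0,1)$.

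Given an admissible triple with $W_2^2(\gamma,p_{\hat X})\le P$, adjoin $G\sim\gamma$ such that $U\leftrightarrow\hat X\leftrightarrow G$ and $\|G-\hat X\|\le\sqrt P$. Then $I(G;U)\le S$, so $\tilde G:=\E[G|U]$ has $\|\tilde G\|\le\rho_2$. As in \cite{QCYX}, the relation $\|Y\|\le\rho_1\le\rho_2$ gives
\begin{align*}
\|G-Y\|^2&=1+\|Y\|^2-2\langle Y,\tilde G\rangle\ge w_0^2,\\
\|Y-\hat X\|&\ge\|G-Y\|-\|G-\hat X\|\ge w_0-\sqrt P.
\end{align*}
Suppose the distortion tends to $\lW$. By (\ref{eq:decomp}), $\|Y\|\to\rho_1$ and all these inequalities are asymptotically tight. Near equality in the Cauchy-Schwarz and triangle inequalities gives, with $k=\rho_2/\rho_1$,
\begin{align*}
\|\tilde G-kY\|\to0,\qquad\|\hat X-\theta Y-(1-\theta)G\|\to0.
\end{align*}
Apply (\ref{eq:cf}), and Lemma \ref{lem:pinsker} with $T=G$ and $\tau=s_2$. The pair $(Y,\hat X/(1-\theta))$ converges in law to
\begin{align*}
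\Big(Y_\infty,\ \big(k+\tfrac\theta{1-\theta}\big)Y_\infty+\sqrt{s_2}\,N\Big),\qquad Y_\infty\sim\N(0,\rho_1^2).
\end{align*}
The mutual information of this limit exceeds $\frac12\log(1+k^2\rho_1^2/s_2)=S$. This contradicts lower semicontinuity, so $\DW>\lW$.

\subsection{Improvement over Gaussian reconstruction}

A high-frequency ripple in the density of $Z$ saves rate at very little transport cost.

\begin{lemma}\label{lem:ripple}
There are $C_0,\omega_0\ge1$ such that, for each $\omega\ge\omega_0$, some normalized triple has gain $g\in[e^{-5\omega^2},e^{-\omega^2}]$ and $W_2^2(\gamma,p_Z)\le C_0g/\omega^2$.
\end{lemma}
\begin{IEEEproof}
All asymptotics refer to $\omega\to\infty$. Set
\begin{align*}
\theta:=e^{-2\omega^2},\quad\eta:=\theta^2e^{-s_2\omega^2},\quad\eta':=\frac{s_2\eta}{3\rho_2^2},\quad a:=\rho_1(1-\eta'),\quad b:=\rho_2(1+2\eta'),
\end{align*}
and note that $\theta^3=o(\eta)$. Let $\gamma_c$ be the law of a standard Gaussian pair with correlation $c$, and let
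\begin{align*}
f_c(x):=e^{-(1-c^2)\omega^2/2}\sin(c\omega x).
\end{align*}
Under $\gamma_c$, conditional expectation from one coordinate to the other is self-adjoint and maps $f_{c'}$ to $f_{cc'}$. We have $\|f_a\|^2\sim\frac12e^{-s_1\omega^2}$ and $\|f_b\|^2\sim\frac12e^{-s_2\omega^2}$. Each $c\in\{a^2,b^2,a^2b,b^3\}$ has a limit in $(0,\rho_2)$, so for these $c$ both $f_c$ and $f_c'$ are uniformly $o(e^{-s_2\omega^2/2})$.

Put $u:=f_1-f_{a^2}$. Specify the laws of $(X,U)$ and $(U,Z)$ by
\begin{align*}
\frac{\mathrm dp_{XU}}{\mathrm d\gamma_a}(x,v)&=1+\theta\big(f_1(v)-f_a(x)\big),\\
\frac{\mathrm dp_{UZ}}{\mathrm d\gamma_b}(v,z)&=1+\theta\big(u(v)+f_b(z)-f_{b^2}(v)\big).
\end{align*}
Both give $U$ the law $(1+\theta u)\gamma$, so they define a Markov chain $X\leftrightarrow U\leftrightarrow Z$. Here $X\sim\gamma$ and $Z\sim(1+\theta\hat u)\gamma$, where $\hat u:=2f_b-f_{a^2b}-f_{b^3}$. The perturbations are odd and hence preserve the second moments of each pair. In particular $\|Z\|=1$, and
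\begin{align*}
I(U;Z)=\iota(b)+\KL(p_{UZ}\|\gamma_b)-\KL(p_U\|\gamma)-\KL(p_Z\|\gamma),
\end{align*}
with the analogous identity for $I(X;U)$.

A relative density $1+\theta F$ with $|F|\le4$ has divergence $\frac{\theta^2}2\E[F^2]+O(\theta^3)$, the expectation being under the reference law. Also, $\|u\|^2=\|f_1\|^2-2\|f_a\|^2+\|f_{a^2}\|^2$, and $f_b(z)-f_{b^2}(v)$ is orthogonal under $\gamma_b$ to every function of $v$. Hence
\begin{align*}
I(X;U)&=\iota(a)+\tfrac{\theta^2}2\big(\|f_a\|^2-\|f_{a^2}\|^2\big)+O(\theta^3)\\
&=R-\frac{\rho_1^2s_2}{3\rho_2^2s_1}\eta+\frac\eta4e^{-(s_1-s_2)\omega^2}+o(\eta),\\
I(U;Z)&=\iota(b)+\tfrac{\theta^2}2\big(\|f_b\|^2-\|f_{b^2}\|^2-\|\hat u\|^2\big)+O(\theta^3)\\
&=S+\tfrac23\eta-\tfrac34\eta+o(\eta).
\end{align*}
If $R_c=0$, the first expression is $R-\frac\eta{12}+o(\eta)$. If $R_c>0$, its third term is $o(\eta)$. In both cases the triple is admissible for large $\omega$.

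Gaussian integration by parts gives
\begin{align*}
\E[X|U=v]=av-\frac{\theta(1-a^2)f_{a^2}'(v)}{a(1+\theta u(v))},\qquad
\E[Z|U=v]=bv+\frac{\theta(1-b^2)f_{b^2}'(v)}{b(1+\theta u(v))}.
\end{align*}
Multiply these and integrate against $(1+\theta u)\gamma$. The terms linear in $\theta$ are odd and integrate to zero, so $\E[XZ]=ab+o(\eta)$. Thus $g\sim\xi\eta'$, which lies in the stated interval for large $\omega$.

For the transport cost we use Peyre's inequality \cite[Theorem 1]{Peyre}:
\begin{align*}
W_2(\gamma,(1+F)\gamma)\le2\|F\|_{-1},\qquad\|F\|_{-1}:=\sup\{\langle F,f\rangle:\|f'\|\le1\}.
\end{align*}
If $F$ has mean zero and orthonormal Hermite coefficients $\alpha_n$, then $\|F\|_{-1}^2=\sum_{n\ge1}\alpha_n^2/n$. For $F(x)=\sin(\nu x)$ we have $\alpha_n^2\le e^{-\nu^2}\nu^{2n}/n!$, and $\frac1n\le\frac2{n+1}$ gives $\|F\|_{-1}^2\le2/\nu^2$. Applying this to the three terms of $\hat u$ yields $W_2^2(\gamma,p_Z)=O(\eta/\omega^2)$.
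\end{IEEEproof}

Let $P>0$, $\sigma_0:=(1-\sqrt P)\vee\xi$, and $\delta:=1-\sigma_0$, so that $0<\delta<1$ and $\delta^2\le P$. Apply Lemma \ref{lem:ripple} with $\omega^2:=(\omega_0^2\vee\frac{2C_0}\xi)/\delta$, and put $w:=W_2(\gamma,p_Z)$. Then $w^2\le\xi g\delta/2$ and $g\le\omega^{-2}\le\delta$, so $w\le\delta$. Let $\sigma:=\sigma_0+w^2/\delta\le1$. By (\ref{eq:scaleW}) and (\ref{eq:scaleD}),
\begin{align*}
W_2^2(\gamma,p_{\sigma Z})&\le(\delta-w^2/\delta)^2+w^2\le\delta^2\le P,\\
\|X-\sigma Z\|^2&\le\Gamma(\sigma_0)+2w^2/\delta-2\xi g\le\uW-\xi e^{-5\omega^2}.
\end{align*}
This completes the proof of (\ref{eq:Wstrict}). Since $\delta=\sqrt P$ for small $P$, it also proves the first inequality in (\ref{eq:Wgap}).

\subsection{Converse for small $P$}

The next lemma shows that no Gaussian mixture fits a law close to $\gamma$ much better than $\gamma$ does. The score bound in Step 1 and the idea of a recursion over derivatives in Step 2 come from Jiang and Zhang \cite{JZ}. We arrange the recursion so that its errors are summable, which is needed to obtain the order $1/\sqrt P$. Chen and Wu \cite{CW} sharpen the estimates of \cite{JZ} by a different method.

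\begin{lemma}\label{lem:mixture}
Let $m=\mu*\varphi_{s_2}$ for a probability measure $\mu$, and let $w:=W_2(\gamma,p_Z)<\infty$. For every integer $L\ge1$,
\begin{align*}
\E\Big[\log\frac{m(Z)}{\gamma(Z)}\Big]\le C\big(Lw^2+e^{-L/4}\big).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Write $s:=s_2$ and $r:=m/\gamma$. The function $r$ extends to an entire function with $|r(x+iy)|\le r(x)e^{y^2/(2s)}$. For $k\ge0$, let $F_k:=(r-1)^{(k)}/(1+r)$, where the superscript denotes the $k$th derivative. Then $|F_0|\le1$ and
\begin{align}
F_k'=F_{k+1}-F_1F_k.\label{eq:Fk}
\end{align}

\emph{Step 1: pointwise bounds.} The ratio $m'(x)/m(x)$ is the mean of $(y-x)/s$ under the probability measure $\varphi_s(x-y)\mu(\mathrm dy)/m(x)$. By Jensen's inequality,
\begin{align*}
\exp\Big(\frac s2\Big(\frac{m'(x)}{m(x)}\Big)^2\Big)\le\frac1{\sqrt{2\pi s}\,m(x)}=\frac{e^{x^2/2}}{\sqrt s\,r(x)}.
\end{align*}
Since $F_1=\frac r{1+r}(x+\frac{m'}m)$ and $r^2\log\frac1r\le1$, we get $|F_1(x)|\le C(1+|x|)$. As $F_1$ is the derivative of $\log(1+r)$, for complex $|z|\le\varrho$ we have
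\begin{align*}
|r(x+z)|\le(1+r(x))\,e^{C\varrho(1+|x|+\varrho)}.
\end{align*}
Take $\varrho=k/(|x|+\sqrt k)$, so that $\varrho(1+|x|+\varrho)\le2k$. Cauchy's estimate and $k!\le k^k$ give, for a constant $C_1\ge1$,
\begin{align}
|F_k(x)|\le\big(C_1(|x|+\sqrt k)\big)^k,\qquad k\ge1.\label{eq:pointwise}
\end{align}

\emph{Step 2: a bound on $\|F_1\|$.} Let $B:=4C_1\sqrt L$, $a_0:=\|F_0\|+e^{-L/8}$, and $a_k:=\|F_k\|$ for $k\ge1$. We claim that
\begin{align}
a_1\le13Ba_0.\label{eq:reverse}
\end{align}
Suppose not. Let $1\le k\le L$. By (\ref{eq:pointwise}), $|F_k|\le B^k$ on $\{|x|\le\sqrt L\}$. Also $\|F_k\|_{L^8(\gamma)}\le B^k$, because a standard Gaussian variable has $L^{8k}$ norm at most $\sqrt{8k}$. The set $\{|x|>\sqrt L\}$ has $\gamma$-measure at most $e^{-L/2}$. Using H\"older's inequality on that set, we obtain
\begin{align}
\|F_1F_0\|\le Ba_0,\qquad\|F_1F_k\|\le B^k(a_1+Be^{-L/8})\le2B^ka_1.\label{eq:products}
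\end{align}

Where the denominators are positive, put $\lambda_k:=a_k/a_{k-1}$ and $e_k:=\|F_1F_k\|/a_k$. By (\ref{eq:Fk}) and Gaussian integration by parts,
\begin{align*}
a_k^2=\langle F_{k-1},xF_k-F_k'\rangle+\langle F_1F_{k-1},F_k\rangle,\qquad\|xF_k-F_k'\|^2=\|F_k'\|^2+a_k^2.
\end{align*}
Since $\|F_k'\|\le a_{k+1}+e_ka_k$, the Cauchy-Schwarz inequality gives
\begin{align}
\lambda_k\le e_{k-1}+\sqrt{(\lambda_{k+1}+e_k)^2+1}.\label{eq:recursion}
\end{align}

We have $\lambda_1>13B$. Assume inductively that $\lambda_1,\dots,\lambda_k\ge4B$, where $k<L$. By (\ref{eq:products}), $e_0\le B$ and $e_j\le2B\cdot4^{1-j}$ for $1\le j\le k$. Thus $\sum_{j=0}^ke_j\le4B$ and $\lambda_j-e_{j-1}\ge B$. As $\sqrt{y^2-1}\ge y-1/y$ for $y\ge1$, (\ref{eq:recursion}) implies $\lambda_{j+1}\ge\lambda_j-e_{j-1}-e_j-1/B$ for $1\le j\le k$. Summing gives
\begin{align*}
\lambda_{k+1}\ge\lambda_1-8B-L/B\ge4B.
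\end{align*}
By induction, $a_L\ge(4B)^Le^{-L/8}>B^L$. This contradicts $a_L\le\|F_L\|_{L^8(\gamma)}\le B^L$ and proves (\ref{eq:reverse}).

\emph{Step 3: transport.} Let $y:=(1+r)/2$ and $\Psi:=\log y$. Then $\log r\le2\Psi$, $\Psi'=F_1$, and $\Psi''\le F_2$. We have $\log y\le y-1-(\sqrt y-1)^2$. Since $y\ge\frac12$, we also have $F_0^2=(1-1/y)^2\le12(\sqrt y-1)^2$. As $\int y\,\mathrm d\gamma=1$, it follows that $\int\Psi\,\mathrm d\gamma\le-\|F_0\|^2/12$.

By (\ref{eq:pointwise}), the remainder $\Psi(x+u)-\Psi(x)-F_1(x)u$ is at most $C(1+x^2)u^2$ if $|u|\le1$, and at most $C|u|(1+|x|+|u|)$ if $|u|>1$. So it is at most $CLu^2$ when $|x|\le\sqrt L$, and it is always at most $C(1+x^2+u^2)$. Couple $Z$ with $G\sim\gamma$ so that $\|Z-G\|=w$. Since $\E[(1+G^2)1_{\{|G|>\sqrt L\}}]\le Ce^{-L/4}$, we get
\begin{align*}
\E[\Psi(Z)]\le-\frac{\|F_0\|^2}{12}+13B\big(\|F_0\|+e^{-L/8}\big)w+CLw^2+Ce^{-L/4}.
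\end{align*}
Maximizing over $\|F_0\|$ and using $2Bwe^{-L/8}\le B^2w^2+e^{-L/4}$ proves the lemma.
\end{IEEEproof}

Consider a normalized triple, and put $w:=W_2(\gamma,p_Z)$ and $\hat Y:=\E[Z|U]$. Let $m$ be the density of $\hat Y+\sqrt{s_2}N$. By (\ref{eq:DV}),
\begin{align*}
S\ge I(\hat Y;Z)\ge\E\Big[\log\frac{\varphi_{s_2}(Z-\hat Y)}{m(Z)}\Big]=S+\frac{\|\hat Y\|^2-\rho_2^2}{2s_2}-\E\Big[\log\frac{m(Z)}{\gamma(Z)}\Big].
\end{align*}
Together with Lemma \ref{lem:mixture} and $\E[XZ]\le\rho_1\|\hat Y\|$, this gives a constant $C_2>0$ such that
\begin{align}
g\le C_2\big(Lw^2+e^{-L/4}\big)\qquad\text{for all integers }L\ge1.\label{eq:gainbound}
\end{align}

Now let $0<\sqrt P\le(1-\xi)/2$ and $\sigma_0:=1-\sqrt P$. Take an admissible triple with $W_2^2(\gamma,p_{\hat X})\le P$. Write $\hat X=\sigma Z$, where $\sigma:=\|\hat X\|\in[\frac12,\frac32]$. By (\ref{eq:scaleW}),
\begin{align*}
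\sigma\ge1-\sqrt{P-\sigma w^2}\ge\sigma_0+\frac{\sigma w^2}{2\sqrt P}.
\end{align*}
The function $\Gamma$ is convex, and $\Gamma'(\sigma_0)\ge1-\xi$. Hence (\ref{eq:scaleD}) and (\ref{eq:gainbound}) yield
\begin{align*}
\|X-\hat X\|^2\ge\uW+\sigma w^2\Big(\frac{1-\xi}{2\sqrt P}-2C_2L\Big)-3C_2e^{-L/4}.
\end{align*}
For small $P$, choose $L:=\lfloor(1-\xi)/(4C_2\sqrt P)\rfloor\ge1$. The middle term is then nonnegative, and the second inequality in (\ref{eq:Wgap}) follows.

\end{document}
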